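\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\reals}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\R}{\mathcal R}
\newcommand{\K}{\mathcal K}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\Lower}{\operatorname{Lower}}
\newcommand{\NC}{\operatorname{NC}}
\newcommand{\nc}{\operatorname{nc}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\br}[1]{{\langle #1\rangle}}

\begin{document}
\title[From shard intersections to noncrossing partitions]{A short route from shard intersections to noncrossing partitions}
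\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Reading proved that the intersections of shards of a simplicial hyperplane arrangement form a graded lattice indexed by the regions. For a finite Coxeter group, he showed that the sortable elements form a sublattice isomorphic to the noncrossing partition lattice. We give a short, uniform proof of this theorem in its full generality. The main tools are an Euler characteristic count and the operator $(1-c)^{-1}$, where $c$ is a Coxeter element. No earlier theorem about shards, sortable elements or Cambrian fans is assumed. In particular, the bijection between sortable elements and noncrossing partitions is a consequence of the argument.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{intro}

Let $W$ be a finite Coxeter group and let $c$ be a Coxeter element. The interval $\NC_c(W)=[1,c]_T$ in the absolute order generalizes the noncrossing partitions of Kreweras~\cite{Kreweras}. Its applications to Artin groups \cite{Bessis,BWKpi} depend on its being a lattice. Brady and Watt~\cite{BWlattice} found the first proof of this property that avoids the classification, and Ingalls and Thomas~\cite{IT} treated crystallographic groups through quiver representations. See \cite[Section~2]{Gobet} for a recent overview.

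Reading~\cite{shardint} derived the lattice property from a stronger theorem. He cut the reflecting hyperplanes into cones called \emph{shards}, showed that their intersections define a lattice structure on all of $W$, and located $\NC_c(W)$ inside it as a sublattice. The purpose of this paper is to give a simpler proof of that theorem.

We state the theorem in two parts, postponing the definitions. The first part concerns any simplicial arrangement with a base region. Let $(\R,\le)$ be the poset of regions and let $\Psi$ be the set of intersections of shards. For a region $R$, let $U(R)$ be the intersection of its lower walls and let $\psi(R)$ be the intersection of its lower shards.

\begin{theorem}\label{main A}
For every simplicial arrangement and every base region:
\begin{enumerate}
\item[(i)] The map $\psi:\R\to\Psi$ is a bijection, and $\psi(R)$ spans $U(R)$.
\item[(ii)] $\psi(Q)\supseteq\psi(R)$ if and only if $Q\le R$ and $U(Q)\supseteq U(R)$.
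\item[(iii)] $(\Psi,\supseteq)$ is a graded lattice whose rank function is codimension.
\end{enumerate}
\end{theorem}

The \emph{shard intersection order} sets $Q\preceq R$ when $\psi(Q)\supseteq\psi(R)$. For the reflection arrangement of $W$, it is thus a lattice $(W,\preceq)$, weaker than the weak order and graded by number of descents. In the second part, $\nc_c(w)$ is a suitably ordered product of the reflections in the lower walls of $w$.

\begin{theorem}\label{main B}
The $c$-sortable elements form a sublattice of $(W,\preceq)$, and $\nc_c$ is an isomorphism from this sublattice to $\NC_c(W)$.
\end{theorem}

\begin{cor}
$\NC_c(W)$ is a lattice, for every finite Coxeter group $W$.
\end{cor}

These results are Propositions~4.7, 5.1 and~8.7, Theorem~8.5 and Corollary~8.6 of~\cite{shardint}. For Coxeter groups, the criterion in Theorem~\ref{main A}(ii) appears in \cite[Section~2.10]{Cataland}. We do not revisit the applications in~\cite{shardint} to M\"obius numbers, chains and triangulations.

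Reading's proof of Theorem~\ref{main A} uses the correspondence between shards and join-irreducible regions \cite{hplanedim,congruence}, canonical join representations, and a comparison of cuts that is reduced in several stages to rank three. His proof of Theorem~\ref{main B} adds the fans of lattice quotients~\cite{con_app}, the theory of Cambrian congruences~\cite{sort_camb}, and the description of stars in Cambrian fans~\cite{camb_fan}. It also takes as input the theorem that $\nc_c$ is a bijection \cite{sortable,typefree}.

Three steps replace this material. First, an Euler characteristic count leads to a system of inequalities for $\psi(R)$, from which Theorem~\ref{main A} follows (Sections~\ref{shard sec} and~\ref{int sec}). Second, we select one shard in each reflecting hyperplane by an explicit rule, and show that the intersections of the selected shards correspond to the sortable elements (Section~\ref{sort sec}). Third, for each noncrossing partition we write down a basis of its fixed space that lies in all the relevant selected shards (Section~\ref{nc sec}). Besides textbook facts, these steps use only two linear-algebraic properties of the absolute order, stated in Section~\ref{nc sec}.

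We use the original definition of sortable elements by reduced words~\cite{sortable}. In~\cite{shardint} they are introduced as the bottom elements of the Cambrian congruence. The two definitions are known to agree~\cite{sort_camb}, and Section~\ref{camb sec} gives a short proof of this as well.

Several ingredients come from earlier work, although we prove what we use. Shards were introduced in~\cite{hyperplane}. Lemmas~\ref{standard} and~\ref{interior}, and Proposition~\ref{least} for a single shard, are versions of results in \cite{hplanedim,congruence,shardint}. Related descriptions of single shards by inequalities appear in \cite{congruence,Thomas}, and the effect of a simple reflection on shards is studied in \cite{sort_camb,DST}. The forms $E_c$ and $\omega_c$, and their use in inductions on rank and length, are taken from Reading and Speyer~\cite{typefree}. The selected shards are Reading's \emph{gregarious} shards. In \cite[Proposition~4.12]{scatter} their description by $\omega_c$ is a theorem about Cambrian fans, while here it is the definition. The basis vectors in the third step are, up to normalization and conventions, vectors used by Brady and Watt~\cite{BWlattice}.

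\section{Regions of a simplicial arrangement}\label{arr sec}

In this section, we fix notation and record some elementary geometry.

Let $\A$ be a finite set of linear hyperplanes in a Euclidean space $V$. The \emph{regions} are the closures of the components of $V\setminus\bigcup\A$. The \emph{walls} of a region are the hyperplanes spanned by its facets. We always assume that $\A$ is \emph{simplicial}, meaning that the walls of each region have linearly independent normals. Then the faces of a region $R$ correspond bijectively to the sets $L$ of its walls, and the face $R\cap\bigcap L$ spans $\bigcap L$. An empty intersection means $V$, and $C^\circ$ denotes the relative interior of a cone $C$.

Fix a \emph{base region} $B$, and give each $H\in\A$ a normal $\beta_H$ that is positive on $B^\circ$. A point $x$ is \emph{above} $H$ if $\br{x,\beta_H}\le0$ and \emph{below} $H$ if $\br{x,\beta_H}\ge0$. We add the word \emph{strictly} to exclude equality. Let $\Sep(R)$ be the set of hyperplanes separating $R$ from $B$. The \emph{poset of regions} $(\R,\le)$ is defined by inclusion of these sets.

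A wall of $R$ is \emph{lower} if it belongs to $\Sep(R)$, and \emph{upper} otherwise. Every region except $B$ has a lower wall. Write $\Lower(R)$ for the set of lower walls, and put
\[U(R)=\bigcap\Lower(R),\qquad F(R)=(R\cap U(R))^\circ.\]
Thus $F(R)$ is a nonempty open subset of $U(R)$.

For a point or subset $X$ of $V$, let $\A_X$ be the set of hyperplanes of $\A$ containing $X$. It equals $\A_x$ for a generic point $x$ in the span of $X$. The regions of $\A_x$ coincide near $x$ with the regions $R$ of $\A$ that contain $x$, and their walls are the walls of these regions through $x$. In particular, $\A_x$ is simplicial. Its base region is the one containing $B$, and the walls of that region are the \emph{basic} hyperplanes of $\A_x$. By Farkas' lemma, every $\beta_H$ with $H\in\A_x$ is a nonnegative combination of the basic normals.

For $x\in V$, let $R(x)$ be the region containing $x-\epsilon b$, where $b\in B^\circ$ and $\epsilon>0$ is small. Equivalently,
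\[\Sep(R(x))=\set{H\in\A: x\text{ is above }H}.\]
We use three properties of this region.
\begin{enumerate}
\item[(R1)] $R(x)=R$ if and only if $x$ lies in $R$ and on no upper wall of $R$. In particular, $R(x)=R$ for all $x\in F(R)$.
\item[(R2)] The basic hyperplanes of $\A_x$ are the lower walls of $R(x)$ through $x$.
\item[(R3)] $R(y)\le R(x)$ for all $y$ sufficiently close to $x$.
\end{enumerate}
The first and third are immediate from the definition. The second holds because $R(x)$ lies in the region of $\A_x$ opposite to the base region.

\section{Inequalities for shards}\label{shard sec}

In this section, we define shards and describe $\psi(R)$ in terms of $\Sep(R)$.

Let $H$ and $H_1$ be distinct hyperplanes of $\A$. Then $H_1$ \emph{cuts} $H$ if $H_1$ is basic in the rank-two arrangement $\A_{H\cap H_1}$ and $H$ is not. In that case, the other basic hyperplane $H_2$ cuts $H$ along the same subspace, and
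\begin{equation}\label{cut}
\beta_H=a_1\beta_{H_1}+a_2\beta_{H_2}\qquad\text{with }a_1,a_2>0.
\end{equation}
The cutting relation of $\A_x$ is the restriction of that of $\A$.

The hyperplanes cutting $H$ divide it into closed cones of dimension $\dim H$, called the \emph{shards} in $H$. We write $H(\Sigma)$ for the hyperplane spanned by a shard $\Sigma$. Each facet of a region lies in a unique shard. The \emph{lower shards} of $R$ are those containing the facets $R\cap H$ with $H\in\Lower(R)$.

\begin{example}\label{lines}
Let $\A$ consist of $m\ge2$ lines in the plane. The two walls of $B$ are shards, and each other line splits into two rays. These $2m-2$ shards, the plane and the origin make $2m$ shard intersections, one for each region.
\end{example}

\begin{lemma}\label{standard}
Let $L$ be a set of basic hyperplanes of $\A_x$ and let $X=\bigcap L$. Then $L$ is the set of basic hyperplanes of $\A_X$. Any hyperplane of $\A_x$ that cuts a member of $\A_X$ belongs to $\A_X$.
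\end{lemma}
\begin{proof}
Expand the normals of $\A_x$ in the basic normals. All coefficients are nonnegative, and $\A_X$ consists of the hyperplanes whose expansions involve only $L$. This gives the first assertion and, by~\eqref{cut}, the second.
\end{proof}

\begin{lemma}\label{interior}
A hyperplane of $\A_x$ is basic in $\A_x$ if and only if no hyperplane of $\A_x$ cuts it. Consequently, for every shard $\Sigma$,
\begin{equation}\label{open shard}
\Sigma^\circ=\set{x\in H(\Sigma):\Sigma\text{ is a lower shard of }R(x)}.
\end{equation}
\end{lemma}
\begin{proof}
For the first assertion we may assume that $\A=\A_x$. A basic hyperplane $H$ is uncut, by Lemma~\ref{standard} with $L=\set{H}$. Suppose $H$ is not basic, and let $R$ be minimal with $H\in\Sep(R)$. Then $\Lower(R)=\set{H}$. The neighbor $Q$ of $R$ across $H$ is not $B$, so it has a lower wall $H'\ne H$. The face $Q\cap H\cap H'$ spans $H\cap H'$ and lies in $R$. Hence the region of $\A_{H\cap H'}$ containing $R$ has $H$ as its only lower wall, and it is also above $H'$. In rank two, a region whose only lower wall is basic is adjacent to the base region. So $H$ is not basic in $\A_{H\cap H'}$, and $H$ is cut.

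Now let $x\in H$. By the first assertion and (R2), $x$ is in the relative interior of a shard in $H$ if and only if $H\in\Lower(R(x))$. That shard is then the only shard in $H$ containing $x$, so it contains the facet $R(x)\cap H$.
\end{proof}

\begin{prop}\label{least}
Let $\K$ be a subset of the lower shards of some region. Let $\R(\K)$ be the set of regions that have every member of $\K$ as a lower shard. Exactly one region in $\R(\K)$ has no other lower shards, and it is the least element of $\R(\K)$.
\end{prop}
\begin{proof}
Put $X=\bigcap_{\Sigma\in\K}H(\Sigma)$ and $O=\bigcap_{\Sigma\in\K}\Sigma^\circ$. Then $O$ is convex and open in $X$. By~\eqref{open shard}, it consists of the points $x\in X$ with $R(x)\in\R(\K)$. By (R1), it is therefore the disjoint union of the relatively open faces
\[\Bigl(R\cap X\cap\bigcap L\Bigr)^\circ,\]
where $R\in\R(\K)$ and $L$ is a set of lower walls of $R$ not containing $X$. Such a face has codimension $|L|$ in $X$.

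The sum of $(-1)^{\codim}$ over these faces is $1$. Indeed, if we cut the nonempty convex set $O$ by the hyperplanes of $\A$ one at a time, then each cell that is split gives two cells of its own dimension and one of dimension one less. Thus
\[\sum_{R\in\R(\K)}\ \sum_L(-1)^{|L|}=1.\]
The inner sum is $1$ if $R$ has no lower shard outside $\K$, and $0$ otherwise. This proves the first assertion.

Suppose $R\in\R(\K)$ has a lower wall $H$ not containing $X$. Take $x\in F(R)\subseteq O\cap H$, and take a nearby point $y\in O$ strictly below $H$. Then $R(y)\in\R(\K)$, and $R(y)<R$ by (R3). So the region found above is the only minimal element of the finite poset $\R(\K)$.
\end{proof}

By~\eqref{open shard}, every shard $\Sigma$ is a lower shard of some region. We write $J(\Sigma)$ for the least such region. Its only lower shard is $\Sigma$, so $\psi(J(\Sigma))=\Sigma$.

\begin{prop}\label{ineq}
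For every region $R$,
\[\psi(R)=\set{x\in U(R):R\le R(x)}.\]
The relative interior of $\psi(R)$ is the intersection of the relative interiors of the lower shards of $R$. It contains $F(R)$, so $\psi(R)$ spans $U(R)$.
\end{prop}
\begin{proof}
Let $\K$ be the set of all lower shards of $R$, and define $O$ as above. Then $O$ contains $F(R)$. Since it is nonempty, it is the relative interior of $\psi(R)$. For $x\in O$, Proposition~\ref{least} gives $R\le R(x)$. This says that $x$ is above every member of $\Sep(R)$, which is a closed condition. So it holds throughout $\psi(R)$.

Conversely, let $x\in U(R)$ satisfy $R\le R(x)$, and let $H\in\Lower(R)$. Suppose $H_1$ and $H_2$ cut $H$ as in~\eqref{cut}. Since $R$ is above $H$, it is above one of them, say $H_1$. Then $x$ is also above $H_1$. Thus $x$ and the facet $R\cap H$ lie weakly on the same side of every cut in $H$, so $x$ lies in the shard containing that facet.
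\end{proof}

\section{The lattice of shard intersections}\label{int sec}

In this section, we prove Theorem~\ref{main A}. One more observation is needed.

\begin{lemma}\label{sep}
For every region $R$, the subspace $\bigcap\Sep(R)$ is an intersection of walls of $B$.
\end{lemma}
\begin{proof}
We use induction on $|\Sep(R)|$, the case $R=B$ being trivial. Let $Q$ be the neighbor of $R$ across a lower wall $H$, and put $X=\bigcap\Sep(Q)$. Then $Q\cap X=B\cap X$, and by induction this common face spans $X$. Since $H$ is a wall of the simplicial cone $Q$, the face $Q\cap X\cap H$ spans $X\cap H=\bigcap\Sep(R)$. It is also a face of $B$, so its span is an intersection of walls of $B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main A}]
The ``if'' direction of (ii) is immediate from Proposition~\ref{ineq}. Conversely, suppose $\psi(Q)\supseteq\psi(R)$. Taking spans gives $U(Q)\supseteq U(R)$, and any $x\in F(R)$ gives $Q\le R(x)=R$. This proves (ii) and shows that $\psi$ is injective.

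To prove surjectivity, let $\Gamma=\Sigma_1\cap\cdots\cap\Sigma_k$ be an intersection of shards, with span $X$, and let $x\in\Gamma^\circ$. By Proposition~\ref{ineq}, a point is in $\Gamma$ if and only if, for each $i$, it lies on $H(\Sigma_i)\in\Sep(J(\Sigma_i))$ and above the other members of $\Sep(J(\Sigma_i))$. The span of a polyhedral cone is cut out by the constraints that are tight at a relative interior point. Therefore
\[X=\bigcap_{i=1}^k\ \bigcap\bigl(\Sep(J(\Sigma_i))\cap\A_x\bigr).\]
Each set in parentheses is the separating set of a region of $\A_x$. By Lemma~\ref{sep} applied to $\A_x$, we have $X=\bigcap L$ for a set $L$ of basic hyperplanes of $\A_x$. By Lemma~\ref{standard}, $L$ is the set of basic hyperplanes of $\A_X$, so it does not depend on $x$.

Let $H\in L$. By Lemma~\ref{interior}, the convex set $\Gamma^\circ$ meets no hyperplane cutting $H$. So it lies in the relative interior of one shard $\Sigma_H\subseteq H$. The shards $\Sigma_H$ are lower shards of $R(x)$ by~\eqref{open shard}. By Proposition~\ref{least}, they are precisely the lower shards of some region $R$. Thus $\Gamma^\circ\subseteq\psi(R)^\circ\subseteq X$, and $\Gamma\subseteq\psi(R)$.

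For the reverse inclusion, let $H'$ cut $H(\Sigma_i)$. If $H'$ contains a point $y\in\psi(R)^\circ$, then the members of $L$ are basic in $\A_y$ by Lemma~\ref{interior}, and so $H'\supseteq X$ by Lemma~\ref{standard}. Hence every hyperplane cutting $H(\Sigma_i)$ either contains the convex set $\psi(R)^\circ$ or misses it. Since this set meets $\Sigma_i$, it lies in $\Sigma_i$. Therefore $\psi(R)=\Gamma$, which proves (i).

The finite family $\Psi$ contains $V$ and is closed under intersection, so it is a lattice. Suppose $\psi(Q)\supseteq\psi(R)$ and the two cones have equal dimension. Then $F(R)\subseteq\psi(Q)^\circ$, so by~\eqref{open shard} each lower shard of $Q$ is a lower shard of $R$. The two regions have equally many lower shards, so $\psi(Q)=\psi(R)$. Thus strict containment in $\Psi$ changes the dimension.

Finally, let $\Gamma'\subsetneq\Gamma$ in $\Psi$. Both are convex unions of faces of regions. Choose such a face $G'\subseteq\Gamma'$ with $\dim G'=\dim\Gamma'$. The faces of dimension $\dim\Gamma$ lying in $\Gamma$ cover $\Gamma$, so one of them contains $G'$. Hence there is a face $G$ with $G'\subset G\subseteq\Gamma$ and $\dim G=\dim G'+1$. Let $\Gamma''\subseteq\Gamma$ be the intersection of all shards containing $G$. Each hyperplane of $\A_G$ has a shard containing $G$, so $\dim\Gamma''=\dim G$. The cone $\Gamma'\cap\Gamma''$ contains $G'$, so it equals $\Gamma'$ by the previous paragraph. Thus $\Gamma'\subsetneq\Gamma''\subseteq\Gamma$, and every cover relation changes the dimension by exactly one.
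\end{proof}

\begin{remark}
Reading's formula for $\psi^{-1}$ follows. By (ii), $R$ is an upper bound in $(\R,\le)$ for the regions $J(\Sigma)$ with $\Sigma\supseteq\psi(R)$. It is a minimal upper bound, because any smaller region is below some lower wall of $R$. Since $(\R,\le)$ is a lattice \cite[Theorem~3.4]{BEZ}, $R$ is their join.
\end{remark}

\section{Shards and sortable elements}\label{sort sec}

In this section, we select one shard in each reflecting hyperplane of a finite Coxeter group and identify the intersections of the selected shards. For standard facts about reflection groups, see~\cite{Humphreys}.

Let $(W,S)$ be a finite Coxeter system of rank $n$, acting on the space $V$ spanned by its simple roots $\alpha_r$, for $r\in S$. All roots have squared length $2$. We identify a positive root $\beta\in\Phi^+$ with its hyperplane $H_\beta$, and write $t_\beta$ for its reflection. The base region $B$ is the dominant chamber, and we identify $w\in W$ with $wB$. Then $\le$ is the weak order, and the walls of $w$ are orthogonal to the roots $w\alpha_r$. If $r_1\cdots r_k$ is a reduced word for $w$, then $\Sep(w)$ consists of the roots
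\begin{equation}\label{inversions}
\gamma_i=r_1\cdots r_{i-1}\alpha_{r_i}\qquad(1\le i\le k).
\end{equation}

Fix a Coxeter element $c$ and a word $c=s_1\cdots s_n$. Throughout, $s=s_1$ and $\alpha=\alpha_s$, and $\varpi$ is the vector such that $\br{\varpi,y}$ is the coefficient of $\alpha$ in $y$. The subgroup $W_\br{s}$ generated by $S\setminus\set{s}$ is the stabilizer of $\varpi$. It acts on $\varpi^\perp$, with positive roots $\Phi^+_\br{s}=\Phi^+\cap\varpi^\perp$. Our inductions pass to the Coxeter element $scs=s_2\cdots s_ns_1$ of $W$ or to the Coxeter element $sc=s_2\cdots s_n$ of $W_\br{s}$. The reflection $s$ permutes $\Phi^+\setminus\set{\alpha}$. If $w\ge s$, then $s$ maps $\Sep(w)\setminus\set{\alpha}$ onto $\Sep(sw)$ and $\Lower(w)\setminus\set{\alpha}$ onto $\Lower(sw)$.

The \emph{$c$-sorting word} of $w$ is the leftmost subword of $s_1\cdots s_ns_1\cdots s_n\cdots$ that is a reduced word for $w$. The element $w$ is \emph{$c$-sortable} if a generator, once skipped, is never used again~\cite{sortable}. Three properties follow directly from this definition.
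\begin{enumerate}
\item[(S1)] If $w\ge s$, then $w$ is $c$-sortable if and only if $sw$ is $scs$-sortable. The sorting word of $w$ is $s$ followed by that of $sw$.
\item[(S2)] If $w\not\ge s$, then $w$ is $c$-sortable if and only if it is an $sc$-sortable element of $W_\br{s}$. The two sorting words then agree.
\item[(S3)] Each prefix of the sorting word of a $c$-sortable element represents a $c$-sortable element.
\end{enumerate}

A Coxeter element fixes no nonzero vector. This gives a second parameter for induction. Starting from a positive root $\beta$, replace $(c,\beta)$ by $(scs,s\beta)$ repeatedly, stopping when the root is the simple root of the current first letter. The process does stop. Otherwise, since $n$ steps send $(c,\beta)$ to $(c,c^{-1}\beta)$, the whole $c$-orbit of $\beta$ would be positive, and its sum would be a nonzero fixed vector. Let $d_c(\beta)$ be the number of steps.

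Since $1-c$ is invertible, we may also define
\[E_c(x,y)=\br{(1-c)^{-1}x,y},\qquad\omega_c(x,y)=E_c(x,y)-E_c(y,x).\]

\begin{lemma}\label{euler}
Let $x,y\in V$.
\begin{enumerate}
\item[(i)] $E_{scs}(sx,sy)=E_c(x,y)$ and $E_{c^{-1}}(x,y)=E_c(y,x)$.
\item[(ii)] $E_c(\alpha,y)=\br{\varpi,y}$ and $E_c(y,\alpha)=-\br{\varpi,sy}$.
\item[(iii)] The restriction of $E_c$ to $\varpi^\perp$ is $E_{sc}$.
\item[(iv)] $\omega_c(\alpha,\beta)\ge0$ for all $\beta\in\Phi^+$. If $\beta,\gamma\in\Phi^+$ are distinct and not orthogonal, then $\omega_c(\gamma,\beta)\ne0$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) holds because $s$ and $c$ are orthogonal transformations. From $c\varpi=s\varpi=\varpi-\alpha$ we get $(1-c)\varpi=\alpha$ and $(1-c^{-1})s\varpi=-\alpha$, which give (ii). For (iii), write $x=z-(sc)z$ with $z\in\varpi^\perp$. The vectors $cz$ and $(sc)z$ differ by a multiple of $\alpha$. So $(1-c)^{-1}x$ and $z$ differ by a multiple of $\varpi$.

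For $\beta\ne\alpha$, we have $\omega_c(\alpha,\beta)=\br{\varpi,\beta}+\br{\varpi,s\beta}$. Both terms are nonnegative, and their difference is $\br{\alpha,\beta}$. This proves (iv) when one of the roots is $\alpha$. Otherwise, pass to $(scs,s\beta,s\gamma)$ using (i), and apply induction on $d_c(\gamma)$.
\end{proof}

For $\beta\in\Phi^+$, define the \emph{$c$-shard}
\[\Sigma_c(\beta)=\set{x\in H_\beta:\ \omega_c(\gamma,\beta)\br{x,\gamma}\le0\text{ for every $\gamma$ that cuts }\beta}.\]
Call the span $P$ of $\beta$ and a root $\gamma$ cutting it a \emph{cutting plane} for $\beta$. Equivalently, $P$ is a plane in which $\beta$ is a positive combination of two other positive roots. On $H_\beta$, the inequality above is unchanged if $\gamma$ is replaced by any vector in $P\setminus\reals\beta$. So there is one inequality for each cutting plane.

\begin{lemma}\label{c shard}
Let $\beta\in\Phi^+$.
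\begin{enumerate}
\item[(i)] $\Sigma_c(\beta)$ is a shard, and $\Sigma_{c^{-1}}(\beta)=-\Sigma_c(\beta)$.
\item[(ii)] $\Sigma_c(\alpha)=H_\alpha$. If $\beta\in\Phi^+_\br{s}$, then $\Sigma_c(\beta)=\Sigma_{sc}(\beta)+\reals\varpi$.
\item[(iii)] If $\beta\ne\alpha$ and $x$ is above $H_\alpha$, then $x\in\Sigma_c(\beta)$ if and only if $sx\in\Sigma_{scs}(s\beta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A cutting plane contains three positive roots, hence two that are not orthogonal. So $\omega_c$ is nonzero on it, by Lemma~\ref{euler}(iv). The point $x\in H_\beta$ defined by $\br{x,\cdot}=\omega_c(\beta,\cdot)$ therefore satisfies every inequality strictly, and $\Sigma_c(\beta)$ is a shard. Since $\omega_{c^{-1}}=-\omega_c$, we have (i).

By Lemma~\ref{standard}, nothing cuts $\alpha$, and a root in $\Phi^+_\br{s}$ is cut only by roots in $\Phi^+_\br{s}$. With Lemma~\ref{euler}(iii), this gives (ii).

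For (iii), let $x\in H_\beta$ and let $P$ be a plane containing $\beta$. By Lemma~\ref{euler}(i), $x$ satisfies the inequality for $(c,\beta,P)$ if and only if $sx$ satisfies the inequality for $(scs,s\beta,sP)$. If $\alpha\in P$, both hold, because $\omega_c(\alpha,\beta)\ge0\ge\br{x,\alpha}$. If $\alpha\notin P$, then $s$ maps $\Phi^+\cap P$ onto $\Phi^+\cap sP$. So $P$ is a cutting plane for $\beta$ exactly when $sP$ is one for $s\beta$.
\end{proof}

\begin{example}
Let $W$ be dihedral of order $2m$, so that $\A$ is as in Example~\ref{lines}, and let $c=s_1s_2$. The $c$-shards are the two walls of $B$ and the $m-2$ rays above $H_\alpha$. They have $m+2$ intersections. These correspond to the $c$-sortable elements, namely $s_2$ and the $m+1$ prefixes of the alternating word $s_1s_2s_1\cdots$ of length $m$.
\end{example}

Call $w\in W$ \emph{$c$-admissible} if all of its lower shards are $c$-shards.

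\begin{lemma}\label{admissible}
An element $w\ge s$ is $c$-admissible if and only if $sw$ is $scs$-admissible. An element of $W_\br{s}$ is $c$-admissible if and only if it is $sc$-admissible. Consequently, every $c$-sortable element is $c$-admissible.
\end{lemma}
\begin{proof}
For the first assertion, apply Lemma~\ref{c shard}(iii) to the lower facets of $w$, recalling that $H_\alpha$ is a $c$-shard. For the second, an element $w\in W_\br{s}$ acquires just one additional wall in $W$, namely the upper wall $w\alpha$. Its lower shards in $W$ are obtained from those in $W_\br{s}$ by adding $\reals\varpi$, so Lemma~\ref{c shard}(ii) applies. The last assertion follows from (S1) and (S2), by induction on rank and length.
\end{proof}

Put $j_c(\beta)=J(\Sigma_c(\beta))$. By Proposition~\ref{ineq},
\begin{equation}\label{j ineq}
\Sigma_c(\beta)=\set{x\in H_\beta:j_c(\beta)\le R(x)}.
\end{equation}

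\begin{lemma}\label{j sortable}
For every $\beta\in\Phi^+$, the element $j_c(\beta)$ is $c$-sortable.
\end{lemma}
\begin{proof}
By Lemma~\ref{admissible} and Proposition~\ref{least}, it suffices to find a $c$-sortable $j$ with $\Lower(j)=\set{\beta}$. By induction on rank and then on $d_c(\beta)$, we find one that also satisfies
\begin{equation}\label{extra}
E_c(\gamma,\beta)\ge0\quad\text{whenever $\gamma\in\Phi^+$ is in $\Sep(j)$ or is a wall of $j$.}
\end{equation}
We use Lemma~\ref{euler} throughout.

If $\beta=\alpha$, take $j=s$. The roots to be checked are $\alpha$ and $s\alpha_r$ for $r\ne s$. We have $E_c(\alpha,\alpha)=1$ and $E_c(s\alpha_r,\alpha)=0$.

If $\beta\in\Phi^+_\br{s}$, take the element $j$ supplied by $(sc,\beta)$. Only the additional wall $j\alpha$ needs checking. For a reduced word $j=r_1\cdots r_k$, with $\gamma_i$ as in~\eqref{inversions}, telescoping gives
\[j\alpha=\alpha-\sum_{i=1}^k\br{\alpha,\alpha_{r_i}}\gamma_i.\]
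Here $\br{\alpha,\alpha_{r_i}}\le0$, $E_c(\gamma_i,\beta)\ge0$ and $E_c(\alpha,\beta)=0$. So $E_c(j\alpha,\beta)\ge0$.

In the remaining case, $E_c(\alpha,\beta)>0$. Let $j'$ be the element supplied by $(scs,s\beta)$. Since $E_{scs}(\alpha,s\beta)=-E_c(\alpha,\beta)<0$, the root $\alpha$ is neither in $\Sep(j')$ nor a wall of $j'$. Hence $j=sj'$ is $c$-sortable by (S1), with $\Sep(j)=\set{\alpha}\cup s\Sep(j')$, and $s$ carries the positive roots of the walls of $j'$ to those of $j$. Thus $\Lower(j)=\set{\beta}$ and \eqref{extra} holds.
\end{proof}

\begin{lemma}\label{closure}
Let $\beta,\gamma\in\Phi^+$.
\begin{enumerate}
\item[(i)] If $\beta\notin\Phi^+_\br{s}$, then $\Sigma_c(\beta)$ is above $H_\alpha$.
\item[(ii)] If $\gamma\in\Sep(j_c(\beta))$, then $j_c(\gamma)\le j_c(\beta)$.
\item[(iii)] If $\gamma$ cuts $\beta$, then $\Sigma_c(\beta)\cap H_\gamma\subseteq\Sigma_c(\gamma)$.
\end{enumerate}
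\end{lemma}
\begin{proof}
In (i), the sortable element $j_c(\beta)$ is not in $W_\br{s}$. So $j_c(\beta)\ge s$ by (S2), and \eqref{j ineq} applies.

In (ii), some prefix $u$ of the sorting word of $j_c(\beta)$ has $\gamma$ as a lower wall, by~\eqref{inversions}. By (S3) and Lemma~\ref{admissible}, $\Sigma_c(\gamma)$ is a lower shard of $u$. So $j_c(\gamma)\le u\le j_c(\beta)$.

In (iii), the shard $\Sigma_c(\beta)$ lies on one side of $H_\gamma$. Replacing $c$ by $c^{-1}$ negates both sides of the desired inclusion, so we may assume that it lies above $H_\gamma$. The region $j_c(\beta)$ has a facet in this shard, so $\gamma\in\Sep(j_c(\beta))$. Now apply (ii) and~\eqref{j ineq}.
\end{proof}

\begin{prop}\label{sortable char}
For $w\in W$, the following are equivalent:
\begin{enumerate}
\item[(i)] $w$ is $c$-sortable.
\item[(ii)] $w$ is $c$-admissible.
\item[(iii)] $\psi(w)$ is an intersection of $c$-shards.
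\end{enumerate}
\end{prop}
\begin{proof}
We know that (i) implies (ii), and (ii) trivially implies (iii).

To show that (ii) implies (i), we use induction on rank and length. By Lemma~\ref{admissible}, (S1) and (S2), we need only check that a $c$-admissible $w\not\ge s$ lies in $W_\br{s}$. Each lower facet of $w$ has points strictly below $H_\alpha$, so $\Lower(w)\subseteq\Phi^+_\br{s}$ by Lemma~\ref{closure}(i). Thus $\varpi$ lies on all lower walls of $w$. It is below all upper walls, because $\varpi\in B$. Hence $\varpi\in B\cap wB$. Since $B$ is a fundamental domain, $w$ fixes $\varpi$, as required.

Assume (iii), take $x\in F(w)$, and let $M=\set{\beta\in\Phi^+:x\in\Sigma_c(\beta)}\subseteq\A_x$. By (R2), the basic roots of $\A_x$ are the members of $\Lower(w)$. They form a basis of $U(w)^\perp$. By Lemma~\ref{closure}(iii), $M$ contains every root of $\A_x$ that cuts a member of $M$. This has two consequences.

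First, describe $\psi(w)$ by the defining equations and inequalities of the $c$-shards containing it. Every constraint that is tight at $x$ has its root in $M$. Since $x\in\psi(w)^\circ$, the set $M$ spans $U(w)^\perp$.

Second, by Lemma~\ref{interior} and~\eqref{cut}, a member of $M$ that is not basic in $\A_x$ is a positive combination of two other members. So the extreme rays of the pointed cone generated by $M$ are spanned by members of $M\cap\Lower(w)$.

It follows that $M\cap\Lower(w)$ spans $U(w)^\perp$, so $\Lower(w)\subseteq M$. Each lower shard of $w$ contains $x$ in its relative interior, and therefore equals the $c$-shard in its hyperplane.
\end{proof}

\section{Noncrossing partitions}\label{nc sec}

In this section, we prove Theorem~\ref{main B}.

Let $\ell_T(u)$ be the least number of reflections whose product is $u$. The \emph{absolute order} sets $u\le_Tv$ if $\ell_T(u)+\ell_T(u^{-1}v)=\ell_T(v)$. It is invariant under conjugation, and $\NC_c(W)$ is its interval $[1,c]_T$. Write $\Fix(u)$ for the fixed space of $u$. We quote two standard facts, the first from Carter \cite[Lemmas~1--3]{Carter} and the second from Brady and Watt \cite{BWorth}, \cite[Section~2]{BWKpi}.
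\begin{enumerate}
\item[(T1)] $\ell_T(u)=\codim\Fix(u)$. A product of reflections has minimal length if and only if their roots are linearly independent, and its fixed space is then the intersection of their hyperplanes.
\item[(T2)] For $u,v\in[1,c]_T$, we have $u\le_Tv$ if and only if $\Fix(u)\supseteq\Fix(v)$.
\end{enumerate}

For a $c$-sortable $w$, order $\Sep(w)$ as in~\eqref{inversions}, using the sorting word. Following~\cite{sortable}, let $\nc_c(w)$ be the product, in this order, of the reflections $t_\beta$ with $\beta\in\Lower(w)$. By (T1), $\Fix(\nc_c(w))=U(w)$.

\begin{lemma}\label{into}
If $w$ is $c$-sortable, then $\nc_c(w)\le_Tc$.
\end{lemma}
\begin{proof}
We use induction on rank and length. If $w\not\ge s$, then $\nc_c(w)=\nc_{sc}(w)\le_Tsc\le_Tc$. Suppose $w\ge s$, and put $u=s\nc_{scs}(sw)s$. By induction, $u\le_Tc$. If $\alpha\notin\Lower(w)$, then $\nc_c(w)=u$.

If $\alpha\in\Lower(w)$, then $\nc_c(w)=su$. Each lower shard of $w$ other than $H_\alpha$ contains $F(w)\subseteq H_\alpha$ in its relative interior, so it has points strictly below $H_\alpha$. It is a $c$-shard, so its root lies in $\Phi^+_\br{s}$ by Lemma~\ref{closure}(i). Therefore $\Fix(u)\supseteq\reals\varpi=\Fix(sc)$, and $u\le_Tsc$ by (T2). Prefixing $s$ to a minimal factorization of $sc$ that begins with $u$ shows that $su\le_Tc$.
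\end{proof}

For an intersection $X$ of reflecting hyperplanes, put
\[\Gamma_c(X)=\bigcap_{H_\beta\supseteq X}\Sigma_c(\beta)\subseteq X.\]

\begin{lemma}\label{onto}
If $u\le_Tc$ and $X=\Fix(u)$, then $\Gamma_c(X)$ spans $X$.
\end{lemma}
\begin{proof}
Write $c=ut_{\delta_1}\cdots t_{\delta_k}$ with $\delta_i\in\Phi^+$ and $k=n-\ell_T(u)=\dim X$. For $x\in X$, the vector $c^{-1}x-x=t_{\delta_k}\cdots t_{\delta_1}x-x$ lies in the span of the $\delta_i$. Since $c^{-1}-1$ is injective, a dimension count shows that the vectors $(c^{-1}-1)^{-1}\delta_i$ form a basis of $X$. So it suffices to prove the following claim:
\[\text{if $x\in H_\beta$ and $\delta=c^{-1}x-x$ is a positive root, then $x\in\Sigma_c(\beta)$.}\]

We use induction on $d_c(\beta)$. The case $\beta=\alpha$ is trivial, so let $\beta\ne\alpha$. We have
\[\br{x,\alpha}=\br{x,\varpi-c\varpi}=-\br{\delta,\varpi}\le0.\]
By Lemma~\ref{c shard}(iii), it is enough to show that $sx\in\Sigma_{scs}(s\beta)$. If $\delta\ne\alpha$, this holds by induction, since $(scs)^{-1}sx-sx=s\delta$ is a positive root. If $\delta=\alpha$, then $x=s\varpi$. In that case $sx=\varpi$ lies in $H_{s\beta}$, so $s\beta\in\Phi^+_\br{s}$. By Lemma~\ref{standard}, every hyperplane cutting $H_{s\beta}$ contains $\varpi$. Hence so does every shard in $H_{s\beta}$.
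\end{proof}

\begin{proof}[Proof of Theorem~\ref{main B}]
Let $w$ be $c$-sortable. Its lower shards are $c$-shards, so $\Gamma_c(U(w))\subseteq\psi(w)$. By Lemmas~\ref{into} and~\ref{onto}, the two cones have the same span. Theorem~\ref{main A}(iii) now gives
\begin{equation}\label{key}
\psi(w)=\Gamma_c(U(w)).
\end{equation}
Hence, for $c$-sortable $v$ and $w$,
\[v\preceq w\iff U(v)\supseteq U(w)\iff\nc_c(v)\le_T\nc_c(w),\]
where the second equivalence is (T2). So $\nc_c$ is an order embedding into $\NC_c(W)$.

Let $u\le_Tc$. By Theorem~\ref{main A}(i) and Proposition~\ref{sortable char}, $\Gamma_c(\Fix(u))=\psi(w)$ for some $c$-sortable $w$. Lemma~\ref{onto} gives $U(w)=\Fix(u)$, so $\nc_c(w)=u$ by (T2). Thus $\nc_c$ is an isomorphism.

Joins in $(\Psi,\supseteq)$ are intersections, so the $c$-sortable elements are closed under joins by Proposition~\ref{sortable char}. For meets, let $v$ and $w$ be $c$-sortable, and let $\Gamma$ be the smallest cone in $\Psi$ containing $\psi(v)$ and $\psi(w)$. Its span $X$ is an intersection of reflecting hyperplanes and contains $U(v)$ and $U(w)$. By~\eqref{key}, $\Gamma_c(X)$ contains $\psi(v)$ and $\psi(w)$. Therefore $\Gamma\subseteq\Gamma_c(X)\subseteq X$, and Theorem~\ref{main A}(iii) gives $\Gamma=\Gamma_c(X)$. By Proposition~\ref{sortable char}, the meet of $v$ and $w$ is $c$-sortable.
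\end{proof}

\begin{remark}
Like the proofs in \cite{BWlattice} and~\cite{shardint}, this argument obtains the lattice property by realizing noncrossing partitions as a family of cones closed under intersection. In~\cite{shardint}, the inclusion $\psi(w)\subseteq\Gamma_c(U(w))$ comes from the theorem that stars in Cambrian fans are Cambrian fans, and the surjectivity of $\nc_c$ is quoted. Here both come from the basis in Lemma~\ref{onto}.
\end{remark}

\section{The Cambrian congruence}\label{camb sec}

In this section, we check that Theorem~\ref{main B} is the statement made in~\cite{shardint} in terms of congruences. All meets and joins now refer to the weak order, which is a lattice.

A lattice congruence \emph{contracts} a cover relation, or \emph{edge}, if it identifies the two ends. It contracts a join-irreducible element $j$ if it contracts the unique edge $j_*\lessdot j$. The \emph{Cambrian congruence} $\Theta_c$ of~\cite{cambrian} is the finest congruence that contracts, for all $i<k$, the alternating products $s_ks_is_k\cdots$ of lengths $2,\dots,m-1$, where $m$ is the order of $s_is_k$. We call these elements the \emph{generators} of $\Theta_c$. By the definition of sortability, they are exactly the join-irreducible elements that lie in a standard parabolic subgroup of rank at most two and are not $c$-sortable.

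\begin{prop}[{\cite{sort_camb}}]
The bottom elements of the $\Theta_c$-classes are the $c$-sortable elements.
\end{prop}
\begin{proof}
An edge \emph{crosses} the shard that contains the common facet of its ends. Congruence classes are intervals, so $w$ is a bottom element exactly when no edge $v\lessdot w$ is contracted. By Proposition~\ref{sortable char}, it suffices to show that the uncontracted edges are those crossing $c$-shards.

\emph{Edges crossing $c$-shards are not contracted.}
Write $v\equiv_cw$ if the same elements $j_c(\beta)$ lie below $v$ and below $w$. This equivalence relation respects meets. In particular, two equivalent elements are connected within their class, through their meet. Consider an edge $v\lessdot w$ across $H_\gamma$. If some $j_c(\beta)$ is below $w$ but not $v$, then $\gamma\in\Sep(j_c(\beta))$, so $j_c(\gamma)\le w$ by Lemma~\ref{closure}(ii). Hence $v\not\equiv_cw$ if and only if $j_c(\gamma)\le w$. By~\eqref{j ineq}, this says that the edge crosses $\Sigma_c(\gamma)$.

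The classes of $\equiv_c$ are therefore the components that remain when the edges crossing $c$-shards are deleted from the Hasse diagram. The antipodal map reverses the weak order and, by Lemma~\ref{c shard}(i), carries $\equiv_c$ to $\equiv_{c^{-1}}$. So $\equiv_c$ also respects joins, and it is a congruence. It contracts the generators of $\Theta_c$, since they are not $c$-admissible. Thus $\Theta_c$ refines $\equiv_c$.

\emph{All other edges are contracted.}
If $v\lessdot w$ crosses $\Sigma$ and $j=J(\Sigma)$, then $j\le w$, so $v\vee j=w$ and $v\wedge j=j_*$. Hence $\Theta_c$ contracts all or none of the edges crossing $\Sigma$. In the latter case, call $\Sigma$ \emph{kept}. We show that a kept shard $\Sigma\subseteq H_\beta$ equals $\Sigma_c(\beta)$, by induction on the height of $\beta$ (the sum of its simple root coordinates).

Suppose $\Sigma$ has at most one facet. Then the largest subspace in $\Sigma$ has codimension at most two in $V$. By Proposition~\ref{ineq}, this subspace is $\bigcap\Sep(j)$. So Lemma~\ref{sep} places $j$ in a standard parabolic subgroup of rank at most two. Since $j$ is not contracted, it is $c$-sortable, and $\Sigma=\Sigma_c(\beta)$.

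Suppose $\Sigma$ has at least two facets, and let $x$ be a generic point of any one of them. Then $\A_x$ has rank two, and its basic roots $\gamma_1,\gamma_2$ cut $\beta$. They have smaller height than $\beta$, because in a dihedral system with roots of equal length the coefficients in~\eqref{cut} are at least $1$. The regions containing $x$ form an interval consisting of two chains with common ends. Contracting the top edge of one chain contracts every edge except the bottom edge of that chain and the top edge of the other. (Meet with the opposite coatom, and then join with the atom of the first chain.) These two edges cross a basic hyperplane, while some other edge of the interval crosses $\Sigma$. So both top edges cross kept shards, and by induction $x\in\Sigma_c(\gamma_1)\cap\Sigma_c(\gamma_2)$.

This intersection is $\psi(w)$ for a $c$-sortable $w$ with $U(w)\subseteq H_\beta$. So $x\in\Sigma_c(\beta)$ by~\eqref{key}. The sum of two such points, taken from different facets, lies in $\Sigma^\circ\cap\Sigma_c(\beta)$. Therefore $\Sigma=\Sigma_c(\beta)$.
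\end{proof}

\end{document}
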